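\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\title{Smoothability of zero-dimensional schemes with Hilbert function $(1,d,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

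\begin{document}

\begin{abstract}
A local algebra with Hilbert function $(1,d,3)$ is given by a net of quadrics in $d$
variables. We prove that two explicit rank conditions decide its smoothability, for every
$d$ if the net contains a nonsingular quadric, and for every net if $d\leq 11$. This extends
a theorem of Erman and Velasco to all embedding dimensions and answers a question of theirs.
The hypothesis on the net cannot be dropped for any $d\geq 12$, and for $d\geq 16$ no rank
conditions of the same kind characterize smoothability among all nets. We also give a
sequence of sharp obstructions for Hilbert function $(1,d,e)$.
\end{abstract}

\maketitle

\section{Introduction}

A $0$-scheme is smoothable if it is a flat limit of reduced $0$-schemes. The smallest
nonsmoothable schemes of embedding dimension $d\geq 4$ are local with Hilbert function
$(1,d,3)$ \cite[Thm.~1.3]{EV}, so this family is the first test for a criterion of
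smoothability. Its general member is not smoothable, by the tangent space method of
\cite{IE} and \cite{Sha}. The problem is to recognize the special members that are.

This was done for $d=4$ in \cite{CEVV}. Erman and Velasco \cite[Thm.~1.4]{EV} solved it in
characteristic zero for $d\leq 8$, and for $d\leq 11$ under a nondegeneracy hypothesis, by
means of their $\kappa$-vector and computer calculations. They also showed that the
$\kappa$-vector cannot decide the question once $d\geq 12$. Recent work has determined the
components of Hilbert schemes of at most ten points \cite{GKS} and the smoothability of
general algebras with Hilbert function $(1,5,e)$ \cite{Zhao}, but we know of no criterion
for $(1,d,3)$ beyond the range of \cite{EV}. Here we find the missing condition. The proofs
use no computer, and hold over any algebraically closed field $k$ of characteristic
different from $2$.

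\subsection{A sequence of obstructions}
Let $\Gamma=\Spec B$, where $(B,\mathfrak m)$ is local with Hilbert function $(1,d,e)$. Put
$V=\mathfrak m/\mathfrak m^2$ and $W=\mathfrak m^2$, and choose coordinates
$\xi_1,\dots,\xi_e$ on $W$. The multiplication $V\times V\to W$ is then a tuple
$\bA=(A_1,\dots,A_e)$ of symmetric maps $V\to V^*$. Let $R=k[\xi_1,\dots,\xi_e]$.

\begin{defn}
Let $N(\bA)$ be the quotient of the graded $R$-module $V^*\otimes R$ by the relations
\[
A_a(v)\,\xi_b-A_b(v)\,\xi_a\qquad (v\in V,\ 1\leq a<b\leq e).
\]
We set $h_j(\Gamma)=h_j(\bA)=\dim_k N(\bA)_j$.
\end{defn}

These numbers do not depend on the coordinates. Each is the dimension of the cokernel of a
matrix linear in $\bA$, and so is upper semicontinuous. For $j=1$ the matrix is the
transpose of the one whose rank is the invariant $\kappa_1$ of \cite{EV}. Thus
$\kappa_1=ed-h_1$.

\begin{thm}\label{thm:nec}
Let $e\geq 3$. If $\Gamma$ is smoothable with Hilbert function $(1,d,e)$, then
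\[
h_j(\Gamma)\geq \max\left\{0,\ 1+d+e-\binom{e+j}{j+1}\right\}\qquad\text{for all } j\geq 1.
\]
If $d\geq\binom e2-1$, then equality holds for all $j\geq1$ for the general smoothable
$\Gamma$.
\end{thm}

The case $j=1$ reads $\kappa_1\leq (e-1)d+\binom e2-1$. This lowers the bound $(**)$ of
\cite[Thm.~1.2]{EV} by one, to its optimal value.

\subsection{Sufficient conditions in every embedding dimension}
When $e=3$ we call $\bA$ a \emph{net}. It is \emph{purely singular} if every linear
combination of $A_1,A_2,A_3$ is singular. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ have Hilbert function $(1,d,3)$.
\begin{enumerate}
\item If $d\leq 11$, then $\Gamma$ is smoothable if and only if $\kappa_1(\Gamma)\leq 2d+2$.
\item If $d$ is arbitrary and the net of $\Gamma$ is not purely singular, then $\Gamma$ is
smoothable if and only if
\begin{equation}\label{eq:crit}
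\kappa_1(\Gamma)\leq 2d+2\qquad\text{and}\qquad h_3(\Gamma)\geq d-11.\tag{$\dagger$}
\end{equation}
\end{enumerate}
\end{thm}

Part (1) settles the cases $d=9,10,11$ left open at the end of \cite[\S6]{EV}. Part (2) has
a concrete form. Choose bases so that the net is $(X,Y,\mathrm{Id})$, with $X$ and $Y$
symmetric matrices. Then $\Gamma$ is smoothable if and only if $XY-YX=uv^t-vu^t$ for some
vectors $u,v$, and the twelve vectors
\begin{equation}\label{eq:twelve}
u,\ Xu,\ Yu,\ X^2u,\ XYu,\ Y^2u,\quad v,\ Xv,\ Yv,\ X^2v,\ XYv,\ Y^2v
\end{equation}
are linearly dependent. This explains the threshold $d=12$ found in \cite{EV}.

\begin{remark}
The commutator formula for $\kappa_1$ goes back to Strassen \cite{Str} and Barth
\cite{Bar}. Barth attached a net with $\kappa_1=2d+2$ to each stable rank two bundle $F$ on
$\mathbb P^2$ with $c_1=0$ and $c_2=d$. Ottaviani \cite{Ott} related the condition
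$H^0(F(1))\neq0$ to a secant variety of $\mathbb P^2\times\mathbb P^{d-1}$; see also
\cite{CEO}. For Barth's nets, the second inequality in \eqref{eq:crit} says that
$H^0(F(2))\neq 0$. Our proof of sufficiency uses commuting extensions of matrices, an idea
from tensor rank \cite{Str} and cubature formulas \cite{DST}.
\end{remark}

\subsection{The limits of rank conditions}
One would like a criterion such as \eqref{eq:crit} for all nets in all dimensions. Upper
bounds on the $\kappa_j$ and lower bounds on the $h_j$ all have the form
\begin{equation}\label{eq:rankcond}
\rank(M_1\otimes A_1+M_2\otimes A_2+M_3\otimes A_3)\leq r,
\end{equation}
where $M_1,M_2,M_3$ are constant matrices of a common size. We show that no criterion of
this form exists.

\begin{thm}\label{thm:barrier}\mbox{}
\begin{enumerate}
\item For every $d\geq 12$, some nonsmoothable $\Gamma$ with Hilbert function $(1,d,3)$
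satisfies \eqref{eq:crit}.
\item For every $d\geq 16$, some nonsmoothable $\Gamma$ with Hilbert function $(1,d,3)$
satisfies every inequality \eqref{eq:rankcond}, with matrices of any size, that holds for
all smoothable schemes with this Hilbert function.
\end{enumerate}
\end{thm}

We do not give a criterion of another kind for purely singular nets with $d\geq12$, and we
do not know whether further inequalities \eqref{eq:rankcond} suffice for $12\leq d\leq 15$.

\subsection{Outline of paper}
Section~\ref{sec:background} collects facts on smoothable algebras, pencils and monads. In
\S\ref{sec:module} we compute the numbers $h_j$. In \S\ref{sec:nonsingular} we turn a
relation among the vectors \eqref{eq:twelve} into a smoothing. In \S\ref{sec:singular} we
deform purely singular nets in at most twelve variables. Theorems~\ref{thm:nec}
and~\ref{thm:main} are deduced in \S\ref{sec:proofs}, and the examples behind
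Theorem~\ref{thm:barrier} are built in \S\ref{sec:examples}.

\section{Background and Notation}\label{sec:background}

\subsection{Smoothable tuples}
Fix $V$ and $W$ of dimensions $d$ and $e$, and put $n=1+d+e$. Any
$\bA\in\Sym^2V^*\otimes W$ makes $k\oplus V\oplus W$ into a graded algebra. Its Hilbert
function is $(1,d,e)$ when the $A_a$ are linearly independent, and every algebra with this
Hilbert function arises so. We call $\bA$ smoothable if this algebra is smoothable. The
smoothable tuples form a closed set $\cZ$, stable under $GL(V)\times GL(W)$.

Let $\one$ be the unit of the algebra $k^n$. Given a linear surjection $w\colon k^n\to W$
with $w(\one)=0$ and an isomorphism $V\cong\ker w/k\one$, the formula
\begin{equation}\label{eq:param}
\bA(f,g)=w(fg)\qquad(f,g\in\ker w)
\end{equation}
defines a tuple on $V$. The next lemma is a form of \cite[Props.~3.1 and 3.2]{EV}.

\begin{lemma}\label{lem:param}
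The set $\cZ$ is the closure of the set of tuples \eqref{eq:param}. It is irreducible of
dimension at most $d^2+e(d+e)-1$.
\end{lemma}

\begin{proof}
The algebra of \eqref{eq:param} is the associated graded algebra of
$k\one\subset\ker w\subset k^n$, so it is smoothable. Conversely, consider the variety of
commutative algebra structures on $k\oplus V\oplus W$ with unit $(1,0,0)$. Taking the
$W$-component of the product of two elements of $V$ is a morphism from this variety to
$\Sym^2V^*\otimes W$. It sends the algebra of $\bA$ to $\bA$, and it sends a structure
isomorphic to $k^n$ to a tuple \eqref{eq:param}, with $w$ the projection to $W$. This proves
the first claim. The data in \eqref{eq:param} form an irreducible variety of dimension
$e(n-1)+d^2$, and a rescaling of $w$ can be undone by a rescaling of the isomorphism.
\end{proof}

\subsection{Pencils of quadrics}\label{subsec:pencils}
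Let $S=t_1S_1+t_2S_2$ be a pencil of symmetric $d\times d$ matrices of generic rank $d-c$.
Its Kronecker form consists of Jordan blocks, with eigenvalues in $\mathbb P^1$, and of $c$
singular blocks. The $i$-th singular block is the sum of the bidiagonal
$\epsilon_i\times(\epsilon_i+1)$ pencil with entries $t_1,t_2$ and its transpose, so it has
size $2\epsilon_i+1$. The number of $i$ with $\epsilon_i=0$ is
$\dim(\ker S_1\cap\ker S_2)$. Symmetric pencils with the same Kronecker form are congruent
\cite[Ch.~XII]{Gan}. The proof there needs only that an invertible matrix has a square root
which is a polynomial in it, and this holds over $k$. In particular, similar symmetric
matrices are orthogonally similar.

Put $\mathfrak g_S=\{g\in\operatorname{End}V : g^tS+Sg=0\}$. For general
$g\in\mathfrak g_S$ the Cayley transform $(1+g)(1-g)^{-1}$ fixes $S$. Hence the stabilizer
of $S$ in $GL(V)$ has dimension at least $\dim\mathfrak g_S$.

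\subsection{Nets and monads}\label{subsec:monads}
Let $e=3$ and $\mathbb P^2=\operatorname{Proj}R$. For a symplectic vector space
$(H,\omega)$, the space $H\otimes R_1$ carries a skew form with values in $R_2$. Let
$\alpha=\sum\xi_i\alpha_i\colon V\to H\otimes R_1$ have isotropic image. Equivalently,
$\alpha(w)\colon V\to H$ has isotropic image for every $w\in W$. Then
\[
A_1=\omega(\alpha_2\cdot,\alpha_3\cdot),\qquad A_2=\omega(\alpha_3\cdot,\alpha_1\cdot),
\qquad A_3=\omega(\alpha_1\cdot,\alpha_2\cdot)
\]
are symmetric, and we call them the net of $\alpha$. The pullback of $\omega$ along
$(\alpha_1,\alpha_2,\alpha_3)\colon V^3\to H$ is
\[
\psi(\bA)=\begin{pmatrix}0&A_3&-A_2\\-A_3&0&A_1\\A_2&-A_1&0\end{pmatrix},
\]
a skew matrix of rank $\kappa_1(\bA)$. We call $\alpha$ \emph{minimal} if $V^3\to H$ is
onto. Every net comes from a minimal $\alpha$, unique up to isomorphism: take
$H=V^3/\ker\psi(\bA)$. For minimal $\alpha$, the kernel of $\alpha$ is $\bigcap_i\ker A_i$,
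and the image of the transpose $H\to V^*\otimes R_1$ is the space of relations of $N(\bA)$.
So the map $H\otimes R_1\to V^*\otimes R_2$ has kernel $\alpha(V)^\perp$ and cokernel
$N(\bA)_2$, which gives
\begin{equation}\label{eq:perp}
\dim\alpha(V)^\perp=3\kappa_1(\bA)-6d+h_2(\bA).
\end{equation}

In \S\ref{sec:examples} only, we use the following standard facts; see
\cite[Ch.~II, \S\S3.1 and 4.1]{OSS}, \cite{Bar} and \cite[\S7]{Ott}. Let $E$ be a symplectic
bundle on $\mathbb P^2$ with $H^0(E)=0$. Then $E$, with its form, is the cohomology of the
self-dual Beilinson monad
\[
V\otimes\cO(-1)\xrightarrow{\ \alpha\ }H\otimes\cO\xrightarrow{\ \alpha^t\ }V^*\otimes\cO(1),
\]
where $V=H^1(E(-2))$, $H=H^1(E\otimes\Omega^1)$ and $V^*\cong H^1(E(-1))$. In particular
$H^0(E(1))=\alpha(V)^\perp/\alpha(V)$, compatibly with the skew forms. The maps
$V^3\to H\to (V^*)^3$ are induced by the Koszul maps
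$\cO(-2)^3\to\Omega^1\to\cO(-1)^3$. Hence $\alpha$ is minimal, since $H^2(E(-3))=0$, and up
to a common sign $A_i$ is the multiplication $\xi_i\colon H^1(E(-2))\to H^1(E(-1))$.

\section{The numbers $h_j$ and commutators}\label{sec:module}

\begin{lemma}\label{lem:comm}
Suppose that $A_e$ is invertible and put $X_a=A_e^{-1}A_a$. Define subspaces of $V$ by
$C_0=\sum_{a,b}\im[X_a,X_b]$ and $C_j=C_{j-1}+\sum_aX_aC_{j-1}$. Then
$h_j(\bA)=d-\dim C_{j-1}$ for $j\geq1$.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$ by $A_e$. The relations of $N(\bA)$ become
$v\,\xi_a=(X_av)\,\xi_e$ and $([X_a,X_b]v)\,\xi_e=0$. So $v\mapsto v\,\xi_e^j$ induces a
surjection $V/C_{j-1}\to N(\bA)_j$. A word of length at most $j+1$ in the $X_a$, applied to
a vector, may be reordered modulo $C_{j-1}$. Therefore
$v\,\xi_{a_1}\cdots\xi_{a_j}\mapsto X_{a_1}\cdots X_{a_j}v$ is a well-defined inverse.
\end{proof}

We now compute $h_j$ for the tuples \eqref{eq:param}, with $e\geq3$. Write
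$w(f)=\sum_if_iw_i$ with $w_i\in W$, and assume that all the weights $\xi_e(w_i)$ are
nonzero, as holds for general $w$. Then $\langle f,g\rangle=\xi_e(w(fg))$ is a nondegenerate
form on $k^n$. Let $x_a\in k^n$ have coordinates $\xi_a(w_i)/\xi_e(w_i)$. Thus $x_e=\one$,
and $x_1,\dots,x_{e-1}$ are the coordinate functions on $n$ points of $\mathbb A^{e-1}$. Let
$F_j\subseteq k^n$ be the space of polynomials of degree at most $j$ in these functions.
Then
\[
V=F_1^\perp/k\one,\qquad V^*=\one^\perp/F_1,\qquad A_a(f)=x_af.
\]

\begin{prop}\label{prop:generic}
With this notation, $h_j(\bA)\geq n-\dim F_{j+1}$ for $j\geq1$. Equality holds if
$\dim F_2=\binom{e+1}2$ and the matrix $(\langle x_a,x_b\rangle)_{a,b<e}$ is invertible.
\end{prop}

\begin{proof}
The map $V^*\otimes R_j\to k^n/F_{j+1}$ given by $f\otimes p\mapsto f\,p(x_1,\dots,x_e)$
kills the relations of $N(\bA)$. It is onto. Indeed, if $g$ is orthogonal to
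$\one^\perp\cdot F_j$, then $g$ and $gx_1$ are both constant, and so $g=0$. This proves the
inequality.

Under the further hypotheses, we may change coordinates so that $x_1,\dots,x_{e-1}$ are
orthonormal. Then $A_e$ is invertible, and we use it to identify $V$ with $\one^\perp/F_1$.
The operator $X_a$ multiplies a representative $f\in F_1^\perp$ by $x_a$. Put
$f_{ab}=\langle f,x_ax_b\rangle$ for $a,b<e$. The class of $x_bf$ is represented by
$x_bf-\sum_{c<e}f_{bc}x_c\in F_1^\perp$, so
\[
[X_a,X_b]f=\sum_{c<e}(f_{ac}\,x_bx_c-f_{bc}\,x_ax_c).
\]
Since $\dim F_2=\binom{e+1}2$, every symmetric matrix occurs as $(f_{ab})$. Hence $C_0$
contains $x_ax_b$ and $x_a^2-x_b^2$ for $a<b<e$, and these span $(F_2\cap\one^\perp)/F_1$.
As $e\geq3$, the ideal of these quadrics contains all cubic forms. Changing a
representative by an element of $F_1$ does not affect its terms of degree at least two. So
induction on $j$, comparing terms of top degree, gives
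$C_{j-1}\supseteq(F_{j+1}\cap\one^\perp)/F_1$. The right side has dimension
$\dim F_{j+1}-1-e$, and Lemma~\ref{lem:comm} yields $h_j\leq n-\dim F_{j+1}$.
\end{proof}

\section{Nets containing a nonsingular quadric}\label{sec:nonsingular}

In this section $V=k^d$ carries the standard form $\langle\ ,\ \rangle$, the matrices $X,Y$
are symmetric, and $u\wedge v=uv^t-vu^t$. We prove the following.

\begin{prop}\label{prop:twelve}
If $[X,Y]=u\wedge v$ and the vectors \eqref{eq:twelve} are linearly dependent, then the net
$(X,Y,\mathrm{Id})$ is smoothable.
\end{prop}

A dimension count will reduce us to a general linear relation. Such a relation gives a
commuting extension of $(X,Y)$ of size $d+4$, and the extension gives the smoothing. Part
(1) of the next lemma is known; compare \cite{BPV}.

\begin{lemma}\label{lem:count}\mbox{}
\begin{enumerate}
\item Among commuting pairs $(X,Y)$, those that are diagonal in some orthonormal basis are
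dense.
\item The set of $(X,Y,u,v)$ with $[X,Y]=u\wedge v$ and $X^2u=0$ has dimension at most
$\binom d2+3d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the dimension of the space of skew matrices commuting with $X$, and let
$\nu$ be the number of distinct nonzero eigenvalues of $X$. Divide the symmetric matrices
into finitely many strata according to $\gamma$ and to the Jordan form, forgetting the
values of the nonzero eigenvalues. By \S\ref{subsec:pencils}, applied to the pencil
$(\mathrm{Id},X)$, a stratum has dimension at most $\binom d2-\gamma+\nu$.

By the trace pairing, the map $Y\mapsto[X,Y]$ from symmetric to skew matrices has cokernel
of dimension $\gamma$. Its nonempty fibers therefore have dimension $d+\gamma$. So the
commuting pairs over a stratum have dimension at most $\binom d2+d+\nu$. Every component of
the set of commuting pairs has dimension at least $d(d+1)-\binom d2=\binom d2+2d$. Hence
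$\nu=d$ at its general point, which proves (1). In (2), the vector $u$ contributes at most
$\dim\ker X^2\leq d-\nu$ further parameters, and $v$ contributes at most $d$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\tX,\tY$ be commuting self-adjoint operators on a nondegenerate quadratic space of
dimension $n=d+4$. Suppose that $p,\tX p,\tY p$ are linearly independent and orthogonal to
$p$. Then the net induced by $(\tX,\tY,\mathrm{Id})$ on $\{p,\tX p,\tY p\}^\perp/kp$ is
smoothable.
\end{lemma}

\begin{proof}
These quotients form a vector bundle over the variety of triples $(\tX,\tY,p)$, so it is
enough to treat a dense set of triples. The three quadratic equations on $p$ have
independent differentials. Hence the projection to the variety of commuting pairs is smooth,
and in particular open. By Lemma~\ref{lem:count}(1), we may assume that $\tX,\tY$ are
diagonal in an orthonormal basis, with joint eigenvalues $z_1,\dots,z_n\in\mathbb A^2$ in
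general position.

The equations on $p$ are now $\sum p_i^2(z_i,1)=0$. Their solution set is finite and flat
over the space of linear relations among the vectors $(z_i,1)$, and that space lies in no
coordinate hyperplane. So we may also assume that all $p_i\neq0$. Then $f\mapsto fp$
identifies our net with \eqref{eq:param} for $w(f)=\sum f_ip_i^2(z_i,1)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $[X,Y]=u\wedge v$ and that, for some scalars $c_1,\dots,c_4$,
\begin{equation}\label{eq:normal}
X^2u+c_1Xv+c_3v=Y^2v+c_2Yu+c_4u.
\end{equation}
Then $(X,Y,\mathrm{Id})$ is smoothable.
\end{lemma}

\begin{proof}
Put $u'=Xu+c_1v$ and $v'=Yv+c_2u$. Form the orthogonal sum of $V$ and a space with basis
$p,a,b,q$, in which $\langle p,q\rangle=\langle a,b\rangle=1$ and the other products of
basis vectors vanish. For $z\in V$ and scalars $m_0,m_1,m_2$ to be chosen, set
\begin{align*}
\tX z&=Xz+\langle z,v\rangle b+\langle z,v'\rangle p,&
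\tY z&=Yz+\langle z,u\rangle a+\langle z,u'\rangle p,\\
\tX p&=a,&\tY p&=b,\\
\tX a&=v+c_2b+c_4p,&\tY b&=u+c_1a+c_3p,\\
\tX b&=q+m_0p,&\tY a&=q+m_0p,\\
\tX q&=v'+m_0a+c_4b+m_1p,&\tY q&=u'+m_0b+c_3a+m_2p.
\end{align*}
Both operators are self-adjoint. They commute exactly when the skew form
$\Theta(y,y')=\langle\tX y,\tY y'\rangle-\langle\tY y,\tX y'\rangle$ vanishes. We have
$\Theta(\cdot,p)=0$ because $\tX b=\tY a$. For $z,z'\in V$,
\begin{align*}
\Theta(z,z')&=\langle z,([X,Y]-u\wedge v)z'\rangle,&
\Theta(z,a)&=\langle z,v'-Yv-c_2u\rangle,\\
\Theta(z,q)&=\langle z,Xu'+c_3v-Yv'-c_4u\rangle,&
\Theta(z,b)&=\langle z,Xu+c_1v-u'\rangle,
\end{align*}
and all four vanish. The remaining values are
\begin{gather*}
\Theta(a,b)=\langle u,v\rangle+c_1c_2-2m_0,\\
\Theta(a,q)=\langle v,u'\rangle+c_2c_3-m_1,\qquad
\Theta(b,q)=m_2-\langle u,v'\rangle-c_1c_4,
\end{gather*}
and we choose the $m_i$ to make them zero. Finally $\{p,a,b\}^\perp=V\oplus kp$, and the net
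induced on $V$ is $(X,Y,\mathrm{Id})$. Apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twelve}]
Let $\sigma=(f,g)$ range over the $12$-dimensional space of pairs of polynomials in $x,y$ of
degree at most two. We evaluate these at $(X,Y)$ by sending $xy$ to $(XY+YX)/2$, a rule
compatible with affine changes of variables. Let
\[
\mathcal F_\sigma=\{(X,Y,u,v) : [X,Y]=u\wedge v,\ \ f(X,Y)u+g(X,Y)v=0\}.
\]
Since $[X,Y]$ has image in the span of $u$ and $v$, the given quadruple lies in
$\mathcal F_\sigma$ for some $\sigma\neq0$. The group $SL_2\times SL_2$, acting on $(X,Y)$
and on $(u,v)$, permutes the sets $\mathcal F_\sigma$. So does adding scalar matrices to $X$
and $Y$. These operations do not affect smoothability.

We claim that $\dim\mathcal F_\sigma\leq\binom d2+3d$ for all $\sigma\neq0$. Let $m\leq2$ be
the degree of $\sigma$. Using $SL_2\times SL_2$, we may assume that $x^m$ occurs in $f$.
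Give the entries of $X$ and $u$ weight $5$, and those of $Y$ and $v$ weight $4$. The first
equation is homogeneous, and the part of highest weight of the second is a nonzero multiple
of $X^mu$. Passing to the ideal of highest weight forms preserves dimension, so the claim
follows from Lemma~\ref{lem:count}(2).

By counting equations, every component of the total space of the family
$(\mathcal F_\sigma)_{\sigma\neq0}$ has dimension at least
\[
d(d+1)+2d+12-\binom d2-d=\binom d2+3d+12.
\]
By the claim, every component dominates the space of $\sigma$. Since $\cZ$ is closed, we may
therefore assume that $\sigma$ is general. A general pencil of binary quadratic forms is
spanned by two squares. So, using $SL_2\times SL_2$ and rescaling $\sigma$, we can make the
quadratic part of $\sigma$ equal to $(x^2,-y^2)$. Adding scalars to $X$ and $Y$ removes the
terms $Xu$ and $Yv$. The relation now has the form \eqref{eq:normal}, and
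Lemma~\ref{lem:extend} applies.
\end{proof}

\section{Purely singular nets}\label{sec:singular}

Let $\Xi$ be the closed set of nets on $V$ with $\kappa_1\leq 2d+2$.

\begin{prop}\label{prop:dense}
If $d\leq12$, then the nets that are not purely singular are dense in $\Xi$.
\end{prop}

For $d\leq8$, Erman and Velasco prove this by bounding the dimension of the set of all
purely singular nets. We instead count the maps $\alpha$ of \S\ref{subsec:monads} lying over
a given pencil. Let $T=k[t_1,t_2]$. For a symmetric pencil $S$, let $\tau(S)$ be the
dimension of the cokernel of
\begin{equation}\label{eq:tau}
\operatorname{End}V\otimes T_1\longrightarrow{\textstyle\bigwedge^2}V^*\otimes T_2,\qquad
G\longmapsto G^tS-SG.
\end{equation}
Divide the space of pencils into finitely many constructible strata according to $\tau(S)$,
$\dim\mathfrak g_S$ and the Kronecker form, forgetting the values of the eigenvalues.

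\begin{lemma}\label{lem:pencil}
Let $S$ lie in the stratum $\Sigma$ and have $c$ singular blocks, and put
$s=\sum\epsilon_i$. Then
\[
\tau(S)-\codim\Sigma\leq\binom c2-2c-2s.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the cokernel of $S\colon V\otimes T(-1)\to V^*\otimes T$. We take symmetric and
exterior powers over $T$. Then $\tau(S)=\dim(\bigwedge^2Q)_2$. Similarly $(\Sym^2Q)_1$ is
the cokernel of $g\mapsto g^tS+Sg$, so it has dimension $d+\dim\mathfrak g_S$. If $S$ has
$\nu$ distinct eigenvalues, then $\dim\Sigma\leq d^2-\dim\mathfrak g_S+\nu$ by
\S\ref{subsec:pencils}. That is,
\begin{equation}\label{eq:p1}
\codim\Sigma\geq\dim(\Sym^2Q)_1-\nu.
\end{equation}
For a general linear form $\ell$ we have $Q/\ell Q\cong(T/\ell)^c\oplus k^{d-c}$. The
exterior square of this module has dimension $\binom c2$ in degree two, so
\begin{equation}\label{eq:p2}
\tau(S)\leq\dim({\textstyle\bigwedge^2}Q)_1+\binom c2.
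\end{equation}

The number $\theta(Q)=\dim(\Sym^2Q)_1-\dim(\bigwedge^2Q)_1$ is additive in direct sums,
since the cross terms cancel. Let $P_m$ be the ideal $(t_1,t_2)^m$, shifted to be generated
in degree zero. It has generators $g_0,\dots,g_m$ and relations $t_1g_{i+1}=t_2g_i$. In
$P_m\otimes_TP_m$ the element $t_a\,g_i\otimes g_j$ depends only on $a$ and $i+j$. So
$\bigwedge^2P_m$ vanishes in degree one, and the same holds for every quotient of $P_m$.

A singular block contributes to $Q$ a summand $P_\epsilon$ and, if $\epsilon>0$, a summand
which is a quotient of $P_{\epsilon-1}$. As $\Sym^2P_\epsilon$ surjects onto
$P_{2\epsilon}$, the block contributes at least $2\epsilon+2$ to $\theta(Q)$. A Jordan block
of size $m$ contributes a quotient of $P_{m-1}$ that surjects onto $T/\ell'$ for some linear
form $\ell'$. It therefore contributes at least $1$. Thus $\theta(Q)\geq2s+2c+\nu$, and the
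lemma follows from \eqref{eq:p1} and \eqref{eq:p2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Suppose that a component $\mathcal Y$ of $\Xi$ consists of purely singular nets. Adding a
net $l^2\otimes w$, with $l\in V^*$ and $w\in W$, raises $\kappa_1$ by at most $2$. These
nets form an irreducible set that contains $0$ and spans the space of nets. So if
$\kappa_1\leq2d$ on $\mathcal Y$, then $\mathcal Y$ is stable under adding them and is the
whole space, which is absurd. Since $\kappa_1$ is even, $\kappa_1=2d+2$ at a general point
of $\mathcal Y$.

Fix a symplectic space $H$ of dimension $2d+2$, and let $\cX\subseteq\Hom(V,H\otimes R_1)$
be the set of maps with isotropic image. By the above, a nonempty open subset of $\cX$
consists of minimal maps with purely singular net. Let $\cX_0$ be a component meeting this
subset. It is stable under $GL(W)$, and counting equations gives
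\begin{equation}\label{eq:lower}
\dim\cX_0\geq3d(2d+2)-6\binom d2=3d^2+9d.
\end{equation}
Let $\alpha$ be a general point of $\cX_0$, with net $\bA$.

\emph{Step 1: $\alpha_3$ is injective.} By $GL(W)$-invariance it suffices to show that the
generic rank $\rho$ of $\alpha(w)$ is $d$. Suppose that $\rho<d$. Let
$\mathcal J\subseteq H\otimes\cO$ be the saturation of the image of $V\otimes\cO(-1)$ on
$\mathbb P^2$. It is reflexive, hence locally free. Its restriction to a general line $L$
is a subsheaf of a trivial bundle and is generically generated by copies of $\cO_L(-1)$. So
$\mathcal J|_L\cong\cO_L^\delta\oplus\cO_L(-1)^{\rho-\delta}$ for some $\delta\geq0$. Any
bundle $\mathcal G$ satisfies $h^0(\mathcal G)\leq\sum_{i\geq0}h^0(\mathcal G|_L(-i))$.
Therefore
\[
h^0(\mathcal J(1))+h^0(\mathcal J^*(1))\leq(\rho+2\delta)+(6\rho-3\delta)\leq7(d-1)<6d+6,
\]
where the last inequality uses $d\leq12$. Now $H\otimes R_1$ has dimension $6d+6$, and
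$\omega$ maps it to $H^0(\mathcal J^*(1))$. So the kernel of this map contains an element
$\eta\notin H^0(\mathcal J(1))$. The vector $\eta(w)$ is orthogonal to $\alpha(w)V$ for all
$w$, and lies outside $\alpha(w)V$ for general $w$.

The maps $\alpha+\lambda\otimes\eta$ with $\lambda\in V^*$ thus form an affine space in
$\cX$. It lies in $\cX_0$, the only component through $\alpha$. If $w$ is general and
$\lambda$ is nonzero on $\ker\alpha(w)$, then $(\alpha+\lambda\otimes\eta)(w)$ has rank
$\rho+1$. This contradicts the generality of $\alpha$.

\emph{Step 2: counting over a pencil.} The injections $\alpha_3\colon V\to H$ with isotropic
image form a variety of dimension $d(2d+2)-\binom d2$. Given one, write
$H=V\oplus V^*\oplus H_0$, with $V\oplus V^*$ hyperbolic and $H_0$ its orthogonal plane.
Write $t_1\alpha_1+t_2\alpha_2=(G,S,y)$ accordingly. The remaining equations of $\cX$ say
that the pencil $S$ is symmetric and that $G^tS-SG=-y^*\omega$. Here $S=t_1A_2-t_2A_1$.
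There are $4d$ parameters for $y$. For fixed $S$ and $y$, the solutions $G$ form a fiber of
\eqref{eq:tau}, of dimension at most $2d^2-3\binom d2+\tau(S)$. If $\Sigma$ is the stratum
of $S$ for general $\alpha\in\cX_0$, then adding these numbers to $\dim\Sigma$ gives
\[
\dim\cX_0\leq3d^2+9d+\tau(S)-\codim\Sigma.
\]
By \eqref{eq:lower} and Lemma~\ref{lem:pencil},
\begin{equation}\label{eq:cs}
\binom c2\geq2c+2s.
\end{equation}
The net is purely singular, so $c\geq1$. Hence $c\geq5$.

\emph{Step 3: the contradiction.} Let $V_0=\ker A_1\cap\ker A_2$ and $c_0=\dim V_0$, so that
$c\leq c_0+s$. By $GL(W)$-invariance, $A_1$ has the largest rank in the net, and this rank
is $d-c$. Since $\rank(A_1+tA_3)\leq\rank A_1$ for all $t$, the form $A_3$ vanishes on
$\ker A_1$, and so $V_0$ is isotropic for $A_3$. Moreover
$V_0\cap\ker A_3=\ker\alpha=0$ by Step 1. Therefore $2c_0\leq\rank A_3\leq d-c$. The sizes
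of the singular blocks give $2s\leq d-c$. Combining these with $c\leq c_0+s$, we find
\[
c\leq d/2\leq6\qquad\text{and}\qquad2s\geq3c-d\geq3c-12.
\]
So \eqref{eq:cs} gives $\binom c2\geq5c-12$, which is false for $c=5$ and for $c=6$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nec} and~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We have $\dim F_{j+1}\leq\binom{e+j}{j+1}$. So Proposition~\ref{prop:generic} and
Lemma~\ref{lem:param} give the inequality on a dense subset of $\cZ$, and semicontinuity
gives it on $\cZ$.

Suppose that $d\geq\binom e2-1$, that is, $n\geq\binom{e+1}2$. Choose $n$ general points of
$\mathbb A^{e-1}$, so that $\dim F_{j+1}=\min\{n,\binom{e+j}{j+1}\}$ for all $j$. Choose as
weights a general linear functional on $k^n$ that vanishes on $F_1$. The weights are all
nonzero, and $(\langle x_a,x_b\rangle)_{a,b<e}$ is a general symmetric matrix because
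$\dim F_2=\binom{e+1}2$. Proposition~\ref{prop:generic} gives equality for this tuple, and
hence for the general point of the irreducible set $\cZ$. (Only finitely many $j$ need to be
considered, since $h_j=0$ implies $h_{j+1}=0$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $e=3$, Theorem~\ref{thm:nec} gives $h_1\geq d-2$ and $h_3\geq d-11$. So \eqref{eq:crit}
is necessary.

Conversely, let a net that is not purely singular satisfy \eqref{eq:crit}, and write it as
$(X,Y,\mathrm{Id})$. By Lemma~\ref{lem:comm}, the skew matrix $[X,Y]$ has rank at most $2$,
and $\dim C_2\leq11$. Write $[X,Y]=u\wedge v$ with $u,v\in C_0$. The twelve vectors
\eqref{eq:twelve} span $C_2$, so they are dependent. By Proposition~\ref{prop:twelve} the
net is smoothable. This proves (2), as well as its concrete form.

If $d\leq11$, the condition on $h_3$ is empty. Then $\cZ$ contains every net of $\Xi$ that
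is not purely singular, and Proposition~\ref{prop:dense} gives $\cZ=\Xi$. This proves (1).
\end{proof}

\section{Examples and Proof of Theorem~\ref{thm:barrier}}\label{sec:examples}

The numbers $\kappa_1$ and $h_j$ are additive in block sums of nets. We write $\mathbf 0_m$
for the zero net in $m$ variables, so $h_j(\mathbf 0_1)=\binom{j+2}2$.

\begin{example}\label{ex:G}
Let $X=\operatorname{diag}(x_1,\dots,x_6)$ with distinct entries, let $u=(1,\dots,1)^t$, and
let $v=X^3u$. Let $Y$ have off-diagonal entries $(u_iv_j-v_iu_j)/(x_i-x_j)$ and diagonal
entries $\lambda x_i^2$. Then $[X,Y]=u\wedge v$. The coefficient of $\lambda^2$ in
$\det(u,Xu,Yu,v,Xv,Yv)$ is a Vandermonde determinant, so we can fix $\lambda$ with
$C_1=k^6$. For $m\geq6$ put $\bG_m=(X,Y,\mathrm{Id}_6)\oplus(0,0,\mathrm{Id}_{m-6})$. By
Lemma~\ref{lem:comm},
\[
\kappa_1(\bG_m)=2m+2,\qquad h_2(\bG_m)=h_3(\bG_m)=m-6.
\]
The three matrices of $\bG_m$ are linearly independent, and $\bG_m$ is smoothable by
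Theorem~\ref{thm:main}. In particular, for $d\geq 6$ the general point of $\cZ$ is not
purely singular.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(1)]
For $d\geq13$, the net $\bG_6\oplus\bG_{d-7}\oplus\mathbf 0_1$ has $\kappa_1=2d+2$,
$h_3=d-3$ and $h_2=d-7$. It satisfies \eqref{eq:crit}, but it violates the inequality
$h_2\geq d-6$ of Theorem~\ref{thm:nec}.

Let $d=12$. Nets in $11$ variables form a space of dimension $198$, and skew $33\times33$
matrices of rank at most $26$ have codimension $\binom72=21$. So a component through
$\bG_{11}$ of the locus $\kappa_1\leq26$ has dimension at least $177$. Pull its members back
along all surjections $k^{12}\to k^{11}$. A general pullback determines the kernel of the
surjection, so we obtain an irreducible family of dimension at least $177+11=188$. Its
members are purely singular and satisfy \eqref{eq:crit}, as they have $h_3\geq10$. By
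Lemma~\ref{lem:param}, $\cZ$ is irreducible of dimension at most $188$, so its purely
singular part has dimension at most $187$. Hence a general member of our family is not
smoothable.
\end{proof}

Part (2) needs an obstruction of a different nature.

\begin{lemma}\label{lem:isotropic}
Let $d\geq6$, let $\bA$ be a smoothable net with $\kappa_1=2d+2$, and let
$\alpha\colon V\to H\otimes R_1$ be its minimal map. Then $\alpha(V)$ lies in an isotropic
subspace of $H\otimes R_1$ of dimension $d$.
\end{lemma}

\begin{proof}
Choose a family $\bA_t$ in $\cZ$ over a smooth pointed curve, with special member $\bA$ and
with general member not purely singular. Since $\kappa_1\leq2d+2$ on $\cZ$, the rank of
$\psi(\bA_t)$ is constant near the special point. There the spaces
$H_t=V^3/\ker\psi(\bA_t)$ form a symplectic vector bundle. For general $t$, the image of $V$
in $H_t\otimes R_1$ is isotropic of dimension $d$. Its limit in the relative Grassmannian is
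the required subspace.
\end{proof}

\begin{prop}\label{prop:eight}
There is a net $\mathbf B$ on a space $U$ of dimension $8$, with minimal map $\beta$, such
that:
\begin{enumerate}
\item $\kappa_1(\mathbf B)=20$, the map $\beta$ is injective, and $\beta(U)^\perp/\beta(U)$
contains no isotropic subspace of dimension two;
\item if $M=\sum\xi_iM_i$ is any matrix of linear forms, of generic rank $\mu$, then
$\rank\sum M_i\otimes B_i\leq10\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\dim P=4$, and let $\phi\colon\bigwedge^2P\to R_2$ be a general isomorphism. View it as
a skew map $P\otimes\cO(-1)\to P^*\otimes\cO(1)$. Its Pfaffian defines a general quadric
section of the Veronese surface, that is, a smooth plane quartic $\Delta$. The rank of
$\phi$ is $2$ along $\Delta$, and its cokernel $\mathcal D$ is a rank two bundle on $\Delta$
with $\mathcal D(-1)$ globally generated.

Let $\mathcal N$ be a general line bundle of degree $10$ on the genus three curve $\Delta$,
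and put $\mathcal C=\mathcal N^{-1}(2)$. Then $h^0(\mathcal N)=8$ and $h^1(\mathcal N)=0$.
Also $H^0(\mathcal C(1))=0$, because $\mathcal C(1)$ is general of degree $2$. The bundle
$\mathcal N(-1)$ has degree $6$, so it is globally generated, and so is
$\mathcal D\otimes\mathcal C^{-1}=\mathcal D(-1)\otimes\mathcal N(-1)$. A general section
therefore embeds $\mathcal C$ as a subbundle of $\mathcal D$. Let
$E\subseteq P^*\otimes\cO(1)$ be its preimage:
\begin{equation}\label{eq:E}
0\longrightarrow P\otimes\cO(-1)\longrightarrow E\longrightarrow\mathcal C\longrightarrow0.
\end{equation}
The sheaf $E$ is the kernel of a surjection from a bundle to a line bundle on $\Delta$, so
it is locally free. It has rank $4$ and $c_1(E)=0$.

The rational skew form $\phi^{-1}$ on $P^*\otimes\cO(1)$ is regular whenever one argument
lies in $P\otimes\cO(-1)$. Locally $E$ is generated by this subsheaf and one more element,
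so the form is regular on $E$. It is nondegenerate everywhere because $c_1(E)=0$. By
\eqref{eq:E} we have $H^0(E)=0$ and $H^0(E(1))=P$, and the form induced on $P$ is
$\pm\phi$. By \eqref{eq:E} and Serre duality on $\Delta$,
\begin{equation}\label{eq:H1}
H^1(E(-1))=H^0(\mathcal N)^*,\qquad H^1(E(-2))\subseteq H^0(\mathcal N(1))^*,
\end{equation}
compatibly with multiplication by linear forms.

Let $\mathbf B$ be the net of the monad of $E$, as in \S\ref{subsec:monads}. Then
$\dim U=8$ and $\kappa_1(\mathbf B)=8+4+8=20$. Moreover $\beta$ is injective and
$\beta(U)^\perp/\beta(U)=P$. No two independent vectors of $P$ are orthogonal, since $\phi$
is injective on $\bigwedge^2P$. This proves (1).

For (2), let $r=\rank\sum M_i\otimes B_i$. Let $\mathcal I$ and $\mathcal I'$ be the images
of $M\colon\cO_\Delta^b\to\cO_\Delta(1)^a$ and of
$M^t\colon\cO_\Delta^a\to\cO_\Delta(1)^b$. They are bundles of the same rank $\mu'\leq\mu$.
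Transposing the factorization of $M$ through $\mathcal I$ shows that
$\mathcal I'\subseteq\mathcal I^*(1)$. Hence $\deg\mathcal I+\deg\mathcal I'\leq4\mu'$.

By \eqref{eq:H1}, the map $\sum M_i\otimes B_i$ is a restriction of the dual of
$M^t\colon H^0(\mathcal N)^a\to H^0(\mathcal N(1))^b$. The latter map factors through
$H^0(\mathcal N\otimes\mathcal I')$. As $\mathcal N\otimes\mathcal I'$ is a quotient of
$\mathcal N^a$, its $H^1$ vanishes, and Riemann--Roch gives $r\leq8\mu'+\deg\mathcal I'$.
The $B_i$ are symmetric, so replacing $M$ by $M^t$ does not change $r$. Thus also
$r\leq8\mu'+\deg\mathcal I$. Adding the two inequalities gives $2r\leq20\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(2)]
For $d\geq16$, let
\[
\bA=\bG_{d-10}\oplus\mathbf B\oplus\mathbf 0_2.
\]
Its matrices are linearly independent, and $\kappa_1(\bA)=2(d-10)+2+20=2d+2$. Its minimal
map $\alpha$ is the direct sum of those of the summands, so $\dim\alpha(V)=d-2$. By
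\eqref{eq:perp} and Example~\ref{ex:G}, the image of the minimal map of $\bG_m$ equals its
own orthogonal. Therefore $\alpha(V)^\perp/\alpha(V)=\beta(U)^\perp/\beta(U)$, and this
space has no isotropic subspace of dimension two. By Lemma~\ref{lem:isotropic}, $\bA$ is not
smoothable.

Now take an inequality \eqref{eq:rankcond} that holds for all smoothable schemes with
Hilbert function $(1,d,3)$. Choose $w=(w_1,w_2,1)$ at which $M=\sum\xi_iM_i$ has its generic
rank $\mu$. The net
\[
\bA'=\bG_{d-10}\oplus(w_1\mathrm{Id}_{10},\ w_2\mathrm{Id}_{10},\ \mathrm{Id}_{10})
\]
has $\dim C_0=2$ and $\dim C_2=6$, so it is smoothable by Lemma~\ref{lem:comm} and
Theorem~\ref{thm:main}. Its second summand contributes exactly $10\mu$ to
$\rank\sum M_i\otimes A_i'$. By Proposition~\ref{prop:eight}(2),
\[
\rank\sum M_i\otimes A_i\leq\rank\sum M_i\otimes A'_i\leq r.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

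\bibitem{Bar} W.~Barth, \emph{Moduli of vector bundles on the projective plane}, Invent.
Math. \textbf{42} (1977), 63--91.

\bibitem{BPV} J.~P.~Brennan, M.~V.~Pinto and W.~V.~Vasconcelos, \emph{The Jacobian module of
a Lie algebra}, Trans. Amer. Math. Soc. \textbf{321} (1990), 183--196.

\bibitem{CEO} D.~Cartwright, D.~Erman and L.~Oeding, \emph{Secant varieties of
$\mathbb P^2\times\mathbb P^n$ embedded by $\cO(1,2)$}, J. London Math. Soc. \textbf{85}
(2012), 121--141.

\bibitem{CEVV} D.~Cartwright, D.~Erman, M.~Velasco and B.~Viray, \emph{Hilbert schemes of 8
points}, Algebra Number Theory \textbf{3} (2009), 763--795.

\bibitem{DST} I.~Degani, J.~Schiff and D.~Tannor, \emph{Commuting extensions and cubature
formulae}, Numer. Math. \textbf{101} (2005), 479--500.

\bibitem{EV} D.~Erman and M.~Velasco, \emph{A syzygetic approach to the smoothability of
zero-dimensional schemes}, Adv. Math. \textbf{224} (2010), 1143--1166.

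\bibitem{GKS} M.~Ga{\l}{\c a}zka, H.~Keneshlou and K.~\v{S}ivic, \emph{Components of Hilbert
schemes of low degree and smoothable algebras}, arXiv:2512.09428.

\bibitem{Gan} F.~R.~Gantmacher, \emph{The theory of matrices}, vol.~2, Chelsea, 1959.

\bibitem{IE} A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic singularities;
finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex
projective spaces}, Birkh\"auser, 1980.

\bibitem{Ott} G.~Ottaviani, \emph{Symplectic bundles on the plane, secant varieties and
L\"uroth quartics revisited}, Quad. Mat. \textbf{21} (2007); arXiv:math/0702151.

\bibitem{Sha} I.~R.~Shafarevich, \emph{Deformations of commutative algebras of class 2},
Algebra i Analiz \textbf{2} (1990), no.~6, 178--196.

\bibitem{Str} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear
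Algebra Appl. \textbf{52/53} (1983), 645--685.

\bibitem{Zhao} C.~Zhao, \emph{The one-step Shafarevich gap in embedding dimension five},
arXiv:2606.22368.

\end{thebibliography}

\end{document}
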